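# Growth, effective finiteness and average size for simultaneous core multipartitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fayers determined when a set of simultaneous core multipartitions is finite. We determine how fast every such set grows. Except in one degenerate case, the number of its elements of size at most $n$ is asymptotic to $Cn^\delta(\log n)^\gamma$, with explicit $\delta$ and $\gamma$. Fayers' theorem is the case $\delta=0$. In that case we bound the size and the number of the multipartitions, sharply up to absolute constants. We also prove Fayers' three conjectures on average sizes and extend one of them to all levels.

## 1. Introduction

Fix $l\ge1$. A *datum* is a pair $(s\,|\,c)$ with modulus $s\in\mathbb Z_{\ge0}$ and $c\in\mathbb Z^l$. The node in row $x$ and column $y$ of the $i$th component of an $l$-multipartition has residue $y-x+c_i \pmod s$. Congruence modulo $0$ means equality.

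A multipartition is an *$(s\,|\,c)$-core* if no other multipartition has the same multiset of residues. By convention, the only core for $s=1$ is the empty one. These cores label the simple blocks of Ariki–Koike algebras. Write $\mathcal C_{(s|c)}$ for the set of them. We identify data that differ by adding a constant to all the $c_i$.

Let $\mathcal T$ be a nonempty, possibly infinite, set of data. Put
$$\mathcal C_{\mathcal T}=\bigcap_{(s|c)\in\mathcal T}\mathcal C_{(s|c)},\qquad N(n)=\#\{\lambda\in\mathcal C_{\mathcal T}:|\lambda|\le n\}.$$
Let $g$ be the greatest common divisor of all the moduli and all the integers $(c_i-c_j)-(c'_i-c'_j)$ with $(s\,|\,c),(s'\,|\,c')\in\mathcal T$. Thus $g=0$ exactly when $\mathcal T$ is a single datum of modulus $0$.

### Previous results

The main theorem of Fayers [Fa, §3] says that $\mathcal C_{\mathcal T}$ is finite if and only if $g=1$ and, when all moduli are zero, *condition X* holds. Condition X requires an index at which $c$ is maximal for some but not all data, and an index at which $c$ is minimal for some but not all data. For $l=1$ see [X]. No growth rate or explicit general bound is given in [Fa].

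For $l=1$, generating functions of infinite families of cores are known [GKS, AKS, GNS, KNS]. For coprime $s,t$, the number, largest size and average size of the $(s,t)$-core partitions were found by Anderson [A], Olsson–Stanton [OS] and Johnson [J] respectively. In higher level, the recent papers [CGJL, GN] study sizes of cores for one datum at a time. Fayers [Fa, §4] counted some families of simultaneous core bipartitions and made three conjectures on their average sizes.

To my knowledge, the finiteness criterion is still the best result for general $\mathcal T$, and the three conjectures have remained open.

### New results

Suppose $g\ge1$. Call an index $j$ *top* if every datum has $s=0$ and $c_j=\max c$. Define *bottom* likewise with $\min c$. When all moduli are zero, call $i,j$ *locked* if $c_j-c_i$ is the same for all data. This is an equivalence relation, and it has at least two classes since $g\neq0$. Define
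$$\begin{aligned}
\alpha_+&=\min\{c_j-c_i:\ (0\,|\,c)\in\mathcal T,\ j\text{ top},\ i\text{ not locked to }j\},\\
\alpha_-&=\min\{c_j-c_i:\ (0\,|\,c)\in\mathcal T,\ i\text{ bottom},\ j\text{ not locked to }i\}.
\end{aligned}$$
Set $\alpha_+=0$ if there is no top index, and $\alpha_-=0$ if there is no bottom index. Finally put
$$w=\min_{(s|c)\in\mathcal T}(\max c-\min c),\qquad \beta=\min(\alpha_++\alpha_-,\,w),$$
$$\delta=\frac{g-1}2+\beta,\qquad
\gamma=\begin{cases}\alpha_++\alpha_--\beta&\text{if }|\mathcal T|=2,\\0&\text{otherwise.}\end{cases}$$
Note that $0\le\alpha_\pm\le w$. If some modulus is positive, then $\beta=\gamma=0$.

**Theorem A (growth).** If $g\ge1$, there is a positive rational number $R=R(\mathcal T)$ such that
$$N(n)\sim R\,\frac{(2\pi/l)^{(g-1)/2}}{g^{g/2}\,\Gamma(\delta+1)}\;n^{\delta}(\log n)^{\gamma}.$$
If $g=0$, then $\log N(n)=\pi\sqrt{2n/(3l)}+O(\log n)$.

This contains Fayers' theorem, which our proof does not use. Indeed, $N$ is bounded exactly when $g=1$ and $\alpha_+=\alpha_-=0$. When all moduli are zero, $\alpha_+=0$ says precisely that some index is maximal for some but not all data, and similarly for $\alpha_-$. For $l=1$, or for one datum of positive modulus, Theorem A follows easily from known lattice descriptions. Its content is the general case.

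For example, let $l=2$ and $\mathcal T=\{(0\,|\,0,d):d\in D\}$, where $|D|\ge2$, and put $a=\min D$.

| Hypothesis | Order of $N(n)$ |
|---|---|
| $\min D\le 0\le\max D$ | $n^{(g-1)/2}$ |
| $a>0$ and $D$ has at least three elements | $n^{(g-1)/2+a}$ |
| $a>0$ and $D$ has two elements | $n^{(g-1)/2+a}(\log n)^a$ |

**Theorem B (effective finiteness).** Suppose $\mathcal C_{\mathcal T}$ is finite and every datum satisfies $s\le M$ and $\max c-\min c\le M$, where $M$ is a positive integer. Then each component of each $\lambda\in\mathcal C_{\mathcal T}$ fits in a square of side $9M^2$, and
$$|\lambda|\le81\,lM^4,\qquad |\mathcal C_{\mathcal T}|\le(e^{32}l)^M.$$
Conversely, for $M\ge2$ the size $l(M^2-1)(M^2-2M)/24$ occurs for some such $\mathcal T$. For $2\le l\le M$, some such $\mathcal T$ has $|\mathcal C_{\mathcal T}|\ge(l/16)^M$.

**Theorem C (average size).**

1. Let $0\le a,b<s$ and $\gcd(s,a-b)=1$. The average size on $\mathcal C_{(s|0,a)}\cap\mathcal C_{(s|0,b)}$ is
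$$\tfrac1{12}(s+1)\bigl(a(s-a)+b(s-b)+1-s\bigr).$$
2. Let $s\ge1$, $0\le a\le s$, $b\ge0$ and $\gcd(s,a-b)=1$. The average size on $\mathcal C_{(s|0,a)}\cap\mathcal C_{(0|0,b)}$ is
$$\tfrac1{12}\bigl((s+1)a(s-a)+(s-1)(b-1)(b+s+1)\bigr).$$
3. Let $s,t\ge1$ be coprime and $0=c_1\le\dots\le c_l=a\le\min(s,t)$. Then
$$|\mathcal C_{(s|c)}\cap\mathcal C_{(t|c)}|=\frac{(s+t-a-1)!}{(s-a)!\,(t-a)!\,\prod_{i<l}(c_{i+1}-c_i)!},$$
and the average size of the $i$th component is
$$\frac{(s-1)(t-1)(s+t-2a+1)-2a(a-1)}{24}+\frac{c_i(a-c_i)}2.$$

Parts 1 and 2, and the average in part 3 for $l=2$, give the three conjectures of [Fa, §4.3].

## 2. Preliminaries

Write $x_+=\max(x,0)$. The beta-set of a partition $\mu$ is $B(\mu)=\{\mu_k-k:k\ge1\}$. A *Maya set* is a subset of $\mathbb Z$ that is bounded above and whose complement is bounded below. Each Maya set is uniquely $X=B(\mu)+z$. We call $z=\operatorname{ch}X$ its *charge*, put $\|X\|=|\mu|$, and write $\operatorname{hk}_b(X)$ for the number of $b$-hooks of $\mu$.

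We use the following standard abacus facts (see [JK, §2.7] and [GKS]). First,
$$|X\setminus Y|-|Y\setminus X|=\operatorname{ch}X-\operatorname{ch}Y.$$
Second, $\|X\|$ counts the pairs $y<x$ with $y\notin X$ and $x\in X$, and
$$|(X-b)\setminus X|=\operatorname{hk}_b(X),\qquad |X\setminus(X-b)|=b+\operatorname{hk}_b(X).$$
Third,
$$\Sigma(X):=\sum_{x\in X,\ x\ge0}x-\sum_{x\notin X,\ x<0}x=\|X\|+\binom{\operatorname{ch}X}2.\tag{1}$$
For $g\ge1$ and $0\le r<g$, the $r$th *runner* of $X$ is $X^r=\{m:r+gm\in X\}$. If $z_r=\operatorname{ch}X^r$, then $\sum_r z_r=\operatorname{ch}X$, and (1) gives
$$\|X\|=g\sum_r\|X^r\|+\left[\sum_r\left(g\binom{z_r}2+rz_r\right)-\binom{\operatorname{ch}X}2\right].\tag{2}$$
The bracket is the size of the $g$-core, so it is nonnegative.

For a multipartition $\lambda$ put $B_i=B(\lambda^{(i)})$. The criterion of [Fa, §2.4] can be stated as follows.

> $\lambda$ is an $(s\,|\,c)$-core if and only if the sets $B_i+c_i+ms$, for $1\le i\le l$ and $m\in\mathbb Z$, are totally ordered by inclusion.

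Charge determines the direction of each inclusion. Define
$$D_{ij}=\{d\in\mathbb Z:\ d\equiv c_j-c_i \pmod s\text{ for some }(s\,|\,c)\in\mathcal T\}=-D_{ji}.$$
Then $\lambda\in\mathcal C_{\mathcal T}$ if and only if
$$B_i\subseteq B_j+d\qquad\text{for all }i,j\text{ and all }d\in D_{ij}\text{ with }d\ge0.\tag{3}$$
For each fixed $i$, the differences $d'-d$ with $d,d'\in D_{ij}$ and $1\le j\le l$ generate $g\mathbb Z$.

The next lemma is essentially contained in [Fa, §3.2].

**Lemma 1.** If $\lambda\in\mathcal C_{\mathcal T}$ and $d<d'$ lie in $D_{ij}$, then $\operatorname{hk}_{d'-d}(B_i)\le d_++(-d')_+$. Moreover, $|B_i\triangle(B_i+g)|$ is bounded on $\mathcal C_{\mathcal T}$.

*Proof.* Both $B_i-d$ and $B_i-d'$ are comparable with $B_j$. Hence
$$|(B_i-d')\setminus(B_i-d)|\le|(B_i-d')\setminus B_j|+|B_j\setminus(B_i-d)|=(-d')_++d_+.$$
For any Maya set $X$, the function $b\mapsto|X\triangle(X+b)|$ is even and subadditive, and equals $b+2\operatorname{hk}_b(X)$ for $b>0$. The second statement follows by writing $g$ as an integer combination of differences $d'-d$. ∎

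**Lemma 2.** Finitely many of the inclusions (3) imply all of them.

*Proof.* Fix $i,j$ such that $D_{ij}$ has infinitely many nonnegative elements $a<a+b_1<a+b_2<\cdots$. Let $u=\gcd(b_1,b_2,\dots)$, and choose $m>a$ with $\gcd(b_1,\dots,b_m)=u$. Put $X=B_i$ and $Z=B_j+a$. Assume only that $X\subseteq Z$ and $X-b_k\subseteq Z$ for $k\le m$.

Then $|Z\setminus X|=a$, so $\operatorname{hk}_{b_k}(X)\le a$ for $k\le m$. By subadditivity, $|X\triangle(X+u)|\le A$ for a constant $A$ independent of $\lambda$.

Take $x\in X$ and $y\notin Z$ with $y<x$ and $y\equiv x\pmod u$. The progression $y,y+u,\dots,x$ splits into at most $A+1$ maximal blocks, each lying inside or outside $X$. We claim that each block has fewer than $b_m/u$ terms.

* A block outside $X$ is followed by a term $x'\in X$. If it had at least $b_m/u$ terms, then $x'-b_1,\dots,x'-b_m$ would lie in $Z\setminus X$. This contradicts $m>a$.
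* A block inside $X$ lies in a maximal block inside $Z$, which is preceded by a term $y'\notin Z$. If that block had at least $b_m/u$ terms, then $y'+b_1,\dots,y'+b_m$ would lie in $Z\setminus X$. This is again impossible.

Thus $x-y<(A+1)b_m$. So $X-b_k\subseteq Z$ holds automatically whenever $b_k\ge(A+1)b_m$. ∎

We also need two analytic facts. Put $\kappa=(2\pi/l)^{(g-1)/2}g^{-g/2}$. Let $z$ range over the vectors in $\mathbb Z^g$ with a fixed coordinate sum, and let $Q(z)$ be $\frac{lg}2\sum_r z_r^2$ plus an affine function. The underlying lattice has rank $g-1$ and covolume $\sqrt g$. Comparison with a Gaussian integral gives
$$\sum_ze^{-\eta Q(z)}\sim\kappa\,\eta^{-(g-1)/2}\qquad(\eta\downarrow0).\tag{4}$$
Also, $Q(z)\le n$ forces $z=O(\sqrt n)$, which leaves $O(n^{(g-1)/2})$ choices of $z$.

The second fact is *Karamata's theorem* [Fe, XIII.5]. Let $\Phi$ be the distribution function of a positive measure on $[0,\infty)$, and let $A>0$ and $\rho,k\ge0$. If $\int e^{-\eta x}\,d\Phi(x)\sim A\eta^{-\rho}\log^k(1/\eta)$ as $\eta\downarrow0$, then $\Phi(x)\sim Ax^\rho(\log x)^k/\Gamma(\rho+1)$ as $x\to\infty$.

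## 3. Decomposition into finitely many types

In this section $g\ge1$. By Lemma 2, choose a finite list $\mathcal I$ of triples $(i,j,d)$ from (3) that defines $\mathcal C_{\mathcal T}$. Enlarge it to include the three smallest nonnegative elements of each $D_{ij}$, or all of them if there are fewer.

Fix one datum $(s\,|\,c)\in\mathcal T$ and put $X_i=B_i+c_i$. The inclusion indexed by $(i,j,d)$ says that
$$X_i^r\subseteq X_j^r+e\quad(0\le r<g),\qquad\text{where }e=\frac{d-c_j+c_i}g\in\mathbb Z.\tag{5}$$
Choose an integer $L\ge1$ with $|e|\le L$ for all triples in $\mathcal I$.

Encode runner $r$ as a word $W_r:\mathbb Z\to\{0,1\}^l$ whose $i$th coordinate is the indicator function of $X_i^r$. This word equals $\mathbf 1=(1,\dots,1)$ far to the left and $\mathbf 0=(0,\dots,0)$ far to the right. Call all other letters *mixed*.

A *long run* is a maximal run of $\mathbf0$'s or of $\mathbf1$'s of length greater than $L$. The two infinite runs count as long. A *cluster* is the finite, possibly empty, word between two consecutive long runs, together with the letters of those two runs. Reading these letters from left to right, a cluster has *kind* $\mathbf{00}$, $\mathbf{11}$, $\mathbf{01}$ or $\mathbf{10}$.

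The *type* of $\lambda$ is the ordered list of clusters on each runner. For a given type, let
$$p,\ h,\ k\quad\text{be the total numbers of clusters of kinds}\quad\mathbf{00},\ \mathbf{11},\ \mathbf{01}.$$

Given a cluster $K$, extend its two adjacent runs to infinity. The resulting word encodes subsets $K_1,\dots,K_l$ of $\mathbb Z$.

Two positions on a runner at distance at most $L$ either lie in one long run, or lie in the union of a unique cluster and its two adjacent runs. Consequently, for $(i,j,d)\in\mathcal I$, condition (5) holds if and only if $K_i\subseteq K_j+e$ for every cluster $K$. For $\lambda\in\mathcal C_{\mathcal T}$ the same observation gives
$$d=|(B_j+d)\setminus B_i|=\sum_K|(K_j+e)\setminus K_i|.\tag{6}$$

**Lemma 3.** Only finitely many types occur in $\mathcal C_{\mathcal T}$. The elements of a type that occurs are parametrised bijectively by

* the lengths of its finite long runs, which are arbitrary integers greater than $L$, and
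* the vector $z=(\operatorname{ch}X_1^r)_r$, which is an arbitrary element of $\mathbb Z^g$ with sum $c_1$.

*Proof.* By Lemma 1, the number of changes of letter in the words $W_r$ is bounded. The sets $X_i$ form a chain, so there are exactly $\max c-\min c$ mixed letters in total. Hence the number and the lengths of the clusters are bounded.

The inclusions (5) depend only on the clusters. They therefore survive any translation of the individual words, and any change of run lengths that keeps the runs long. The differences $\operatorname{ch}X_i^r-\operatorname{ch}X_1^r$ depend only on the mixed letters, hence only on the type. Since the type occurs, the requirements $\operatorname{ch}X_i=c_i$ reduce to $\sum_r z_r=c_1$. Finally, once the run lengths are chosen, each integer $z_r$ corresponds to exactly one translate of $W_r$. ∎

**Lemma 4.** Let $N_\tau(n)$ count the elements of size at most $n$ of a type $\tau$ that occurs. Then
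$$N_\tau(n)=O\bigl(n^{(g-1)/2+p+h+k}(\log n)^k\bigr).$$
If $k=0$ and $\rho=(g-1)/2+p+h$, then $N_\tau(n)\sim R_\tau\kappa n^\rho/\Gamma(\rho+1)$ for a positive rational $R_\tau$.

*Proof.* By (2), $|\lambda|=Q(z)+gP$. Here $Q\ge0$ has the form required in (4), and $P=\sum_{i,r}\|X_i^r\|$ depends only on the run lengths. The number $P$ counts, in each coordinate of each word, the occurrences of a $0$ to the left of a $1$.

Suppose $|\lambda|\le n$. A finite long $\mathbf0$-run is followed by a letter other than $\mathbf0$, and a finite long $\mathbf1$-run is preceded by a letter other than $\mathbf1$. So all these runs have length at most $n$. The two runs adjacent to a $\mathbf{01}$-cluster have lengths with product at most $n$, which allows $O(n\log n)$ choices. These $k$ pairs of runs are disjoint. The remaining finite long runs are the left neighbours of the $p$ clusters of kind $\mathbf{00}$ and the right neighbours of the $h$ clusters of kind $\mathbf{11}$. This proves the upper bound.

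If $k=0$, no long $\mathbf0$-run precedes a long $\mathbf1$-run on the same runner. So $P$ is an affine function of the $p+h$ lengths, in which each length has a positive integer coefficient. By Lemma 3,
$$\sum_{\lambda\text{ of type }\tau}q^{|\lambda|}=\frac{q^{m_0}}{\prod_{u=1}^{p+h}(1-q^{m_u})}\sum_zq^{Q(z)}$$
for integers $m_0\ge0$ and $m_1,\dots,m_{p+h}\ge1$. Now apply (4) and Karamata's theorem. This gives the claim with $R_\tau=\prod_{u\ge1}m_u^{-1}$. ∎

The next lemma limits how many clusters of each kind a type can have.

**Lemma 5.** Every type that occurs has the following properties.

1. If $p+k>0$, there is a top index. If $h+k>0$, there is a bottom index.
2. If $(i,j,d),(i,j,d')\in\mathcal I$ and $d<d'$, then
$$d\ \ge\ k\,\frac{d'-d}g+p\,[j\text{ is top}]+h\,[i\text{ is bottom}],$$
where the square brackets denote indicators.

In particular, $p+k\le\alpha_+$ and $h+k\le\alpha_-$.

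*Proof.* Let $K$ have kind $\mathbf{00}$ or $\mathbf{01}$. The sets $K_i$ are bounded below and are not all empty. Among the indices with $K_j\ne\emptyset$, choose $j$ minimising $g\min K_j-c_j$.

Suppose some $D_{ji}$ has a positive element. Then $(j,i,d)\in\mathcal I$ for some $d>0$. The corresponding inclusion shows that $K_i\neq\emptyset$ and
$$g\min K_j-c_j\ge g\min K_i-c_i+d,$$
contrary to the choice of $j$. Hence all moduli are zero and $j$ is top. Any other top index $j'$ has $D_{jj'}=\{0\}$, so $K_{j'}=K_j$. Thus $K_j\ne\emptyset$ for every top $j$.

If $K$ has kind $\mathbf{11}$ or $\mathbf{01}$, maximise $g\max(\mathbb Z\setminus K_i)-c_i$ instead. The same argument shows that a bottom index exists, and that $K_i\ne\mathbb Z$ for every bottom $i$. This proves part 1.

For part 2, let $e<e'$ correspond to $d<d'$. We bound the terms of (6) from below.

* Let $K$ have kind $\mathbf{01}$. The sets $K_i$ and $K_j$ are bounded below and contain all large integers. Counting elements below a large cutoff gives
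$$|(K_j+e)\setminus K_i|-|(K_j+e')\setminus K_i|=e'-e.$$
So $K$ contributes at least $(d'-d)/g$.
* Let $K$ have kind $\mathbf{00}$, and let $j$ be top. If $K$ contributed zero, then $K_j+e=K_i\subseteq K_j+e'$. This is impossible because $K_j$ is finite and nonempty.
* Let $K$ have kind $\mathbf{11}$, and let $i$ be bottom. If $K$ contributed zero, then $K_i\subseteq K_j+e'=K_i+e'-e$. This is impossible because $\mathbb Z\setminus K_i$ is finite and nonempty.

This proves part 2. If $p+k>0$, choose a top $j$ and an index $i$ not locked to $j$ with $\min D_{ij}=\alpha_+$. Applying part 2 to the two smallest elements of $D_{ij}$ gives $p+k\le\alpha_+$. The bound on $h+k$ follows in the same way. ∎

**Lemma 6.** Some type that occurs has $p+h\ge\beta$.

*Proof.* If $\beta=0$, take the type of the empty multipartition. Otherwise all moduli are zero. Write $\beta=p_0+h_0$ with $0\le p_0\le\alpha_+$ and $0\le h_0\le\alpha_-$. For any datum $(0\,|\,c)\in\mathcal T$, put $c^+=\max c$, $c^-=\min c$ and
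$$p_i=(p_0-c^++c_i)_+,\qquad h_i=(h_0-c_i+c^-)_+,\qquad m_i=c_i-p_i+h_i.$$
Since $\beta\le c^+-c^-$, the integer $m_i$ is the point of $[c^-+h_0,\ c^+-p_0]$ nearest to $c_i$. For a positive integer $A$ define
$$Y_i=\bigl(\mathbb Z_{<m_i}\setminus\{c^--uA:1\le u\le h_i\}\bigr)\cup\{c^++uA:1\le u\le p_i\}.$$
Then $\operatorname{ch}Y_i=c_i$, and $Y_i\subseteq Y_j$ whenever $c_i\le c_j$.

If $p_i>0$ for some datum, then $c^+-c_i<\alpha_+$, so $i$ is locked to a top index. In that case $c^+-c_i$ does not depend on the datum. Likewise, if $h_i>0$ for some datum, then $c_i-c^-$ does not depend on the datum. Hence the sets $B_i=Y_i-c_i$ are the same for all data, and they define an element of $\mathcal C_{\mathcal T}$.

Now take $c$ to be the datum used to define types, and take $A$ large. The positions $c^++uA$ give $p_0$ distinct clusters of kind $\mathbf{00}$. The positions $c^--uA$ give $h_0$ distinct clusters of kind $\mathbf{11}$. ∎

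## 4. Proof of Theorem A

### 4.1. The shape of $\mathcal T$ when $\alpha_++\alpha_->w$

Assume $g\ge1$ and $\alpha_++\alpha_->w$. Both $\alpha_\pm$ are then positive, so there are a bottom index $i$ and a top index $j$. An index $m$ locked to neither would give $\alpha_++\alpha_-\le(c_j-c_m)+(c_m-c_i)$ for every datum, which is impossible. So there are exactly two locked classes, $I_-\ni i$ and $I_+\ni j$.

Choose a datum $c$ with $c_j-c_i=w$, and let $\chi$ be the indicator vector of $I_+$. Then
$$\mathcal T=\{(0\,|\,c+v\chi):v\in\Lambda\},\qquad 0\in\Lambda\subseteq\mathbb Z_{\ge0},\qquad\gcd\Lambda=g.\tag{7}$$
Here $D_{ij}=w+\Lambda$, $\alpha_+=c_j-\max_{I_-}c$ and $\alpha_-=\min_{I_+}c-c_i$. Thus
$$\min_{I_+}c-\max_{I_-}c=\alpha_++\alpha_--w.\tag{8}$$

### 4.2. The case $g\ge1$, $\gamma=0$

We claim that every type satisfies
$$p+h+2k\le\beta.\tag{9}$$
If $\beta=\alpha_++\alpha_-$, add the last two inequalities of Lemma 5. Otherwise §4.1 applies, $\beta=w$, and $|\Lambda|=|\mathcal T|\ge3$. The third smallest element of $D_{ij}$ is then at least $w+2g$, so Lemma 5(2) with $d=w$ gives (9).

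By (9) and Lemma 4, a type contributes $o(n^\delta)$ unless $k=0$ and $p+h=\beta$. By Lemma 6 and (9), a type with $k=0$ and $p+h=\beta$ occurs. Summing over the finitely many such types proves the theorem, with $R=\sum R_\tau$.

### 4.3. The case $\gamma>0$

Now (7) holds with $\Lambda=\{0,g\}$. By (8) we may order the indices so that $c_1\le\dots\le c_l$ and $I_-=\{1,\dots,m\}$. Put $a_i=c_{i+1}-c_i$. Then $a_m=\gamma$ and $\sum_i a_i=\beta$. We prove the theorem with
$$R=\prod_{i=1}^{l-1}\frac1{a_i!\,\omega_i^{a_i}},\qquad
\omega_i=\begin{cases}i&(i<m),\\ l&(i=m),\\ l-i&(i>m).\end{cases}\tag{10}$$

Put $X_i=B_i+c_i$. The conditions defining $\mathcal C_{\mathcal T}$ are $X_1\subseteq\dots\subseteq X_l$ and $X_m-g\subseteq X_{m+1}$. So $\lambda$ is specified by $\mu=\lambda^{(m)}$ and the pairwise disjoint sets $S_i=X_{i+1}\setminus X_i$, of sizes $a_i$. These are subject only to
$$S_i\subseteq X_m\quad(i<m),\qquad S_i\cap X_m=\emptyset\quad(i\ge m),\qquad S_m\supseteq(X_m-g)\setminus X_m.$$
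Call $\lambda$ an *extension* of $\mu$. By (1),
$$|\lambda|=l|\mu|+\sum_{i\ge m}(l-i)\sum_{x\in S_i}x-\sum_{i<m}i\sum_{x\in S_i}x+\text{constant}.\tag{11}$$

**Discarding negligible terms.** Let $k\le\gamma$ be the number of $g$-hooks of $\mu$. If $|\lambda|\le n$, all elements of the $S_i$ are $O(n)$, and $k$ of them are determined by $\mu$. So $\mu$ has $O(n^{\beta-k})$ extensions of size at most $n$.

The number $k$ is also the sum of the numbers of distinct part sizes of the partitions on the $g$ runners of $X_m$. Each pair (part size, multiplicity) has product at most $n$, so it can be chosen in $O(n\log n)$ ways. By (2), there are $O(n^{(g-1)/2}(n\log n)^k)$ partitions $\mu$ with $|\mu|\le n$ and $k$ such hooks. Hence those with $k<\gamma$ contribute $o(n^\delta\log^\gamma n)$. From now on $k=\gamma$, so $\mu$ determines $S_m$.

Fix a small $\varepsilon>0$. Call $\mu$ *narrow* if $X_m$ contains every integer below $-\varepsilon n$ and no integer above $\varepsilon n$.

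Suppose $|\mu|\le n$ and $\mu$ is not narrow. The runner charges are $O(\sqrt n)$, so for large $n$ some runner partition, or its conjugate, has a part of size at least $\varepsilon n/(2g)$. Conjugation preserves the number of distinct part sizes. The pair consisting of this part and its multiplicity has only $O_\varepsilon(n)$ possibilities, which saves a factor of $\log n$. So the non-narrow $\mu$, even when weighted by $O(n^{\beta-\gamma})$, contribute $o(n^\delta\log^\gamma n)$.

**Counting extensions.** Put $\rho=\beta-\gamma$ and $R_0=\prod_{i\ne m}(a_i!\,\omega_i^{a_i})^{-1}$. Let $\phi(y)=R_0y^\rho/\rho!$ for $y\ge0$, and $\phi(y)=0$ for $y<0$.

For narrow $\mu$, take as coordinates of an extension the elements of $S_i$ for $i>m$ and the negatives of the elements of $S_i$ for $i<m$. These $\rho$ coordinates are all at least $-\varepsilon n$. Conversely, any choice of distinct values greater than $\varepsilon n$ is allowed. Also $S_m\subseteq[-\varepsilon n,\varepsilon n]$.

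By (11), counting extensions therefore amounts to counting lattice points in a simplex, with coordinate weights $\omega_i$ and with no ordering inside each $S_i$. Up to an error $o(n^\rho)$ that is uniform in $\mu$, the number of extensions of size at most $n$ lies between
$$\phi(n-l|\mu|-A\varepsilon n)\quad\text{and}\quad\phi(n-l|\mu|+A\varepsilon n),$$
where $A$ depends only on $\mathcal T$. Define $\Phi(y)=\sum_\mu\phi(y-l|\mu|)$, summed over all partitions with exactly $\gamma$ hooks of length $g$. We obtain
$$\Phi(n-A\varepsilon n)-o(n^\delta\log^\gamma n)\le N(n)\le\Phi(n+A\varepsilon n)+o(n^\delta\log^\gamma n).\tag{12}$$

**Estimating $\Phi$.** We use MacMahon's generating function for partitions with a given number of part sizes [M] on the runners. Let $e_\gamma$ be the $\gamma$th elementary symmetric function of the numbers
$$\xi_{r,u}=\frac1{e^{\eta lgu}-1}\qquad(0\le r<g,\ u\ge1).$$
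Here $\xi_{r,u}$ accounts for a part $u$ with positive multiplicity on runner $r$. By (2),
$$\int e^{-\eta y}\,d\Phi(y)=R_0\eta^{-\rho}\sum_\mu e^{-\eta l|\mu|}=R_0\,\eta^{-\rho}\,e_\gamma\sum_ze^{-\eta Q(z)},$$
with $Q$ as in (4).

Comparison with an integral gives $S:=\sum\xi_{r,u}\sim\log(1/\eta)/(l\eta)$. Also $\sum\xi_{r,u}^2=O(\eta^{-2})=o(S^2)$. Since
$$0\le S^\gamma-\gamma!\,e_\gamma\le\binom\gamma2S^{\gamma-2}\sum\xi_{r,u}^2,$$
we have $e_\gamma\sim S^\gamma/\gamma!$. The transform is therefore asymptotic to $R\kappa\eta^{-\delta}\log^\gamma(1/\eta)$, with $R$ as in (10). Karamata's theorem gives $\Phi(y)\sim R\kappa y^\delta(\log y)^\gamma/\Gamma(\delta+1)$. In (12), let $n\to\infty$ and then $\varepsilon\to0$ to finish this case.

### 4.4. The case $g=0$

Here $\mathcal T=\{(0\,|\,c)\}$, and we may assume $c_1\le\dots\le c_l$. The only condition is that the sets $X_i=B_i+c_i$ form a chain. Let $\Pi(x)$ count the partitions of size at most $x$.

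If $|\lambda|\le n$, some component has size at most $n/l$. Given that component, the chain is determined by $w$ integers of size $O(n)$. So $N(n)=O(n^w\,\Pi(n/l))$.

Conversely, choose any $\lambda^{(1)}$ of size at most $n/l$, and build the chain by repeatedly inserting the least missing integer. This operation never increases $\|X\|$, so $N(n)\ge\Pi(n/l)$. The Hardy–Ramanujan estimate $\log\Pi(x)=\pi\sqrt{2x/3}+O(\log x)$ completes the proof. ∎

## 5. Proof of Theorem B

For an $a$-core partition $\mu$ and $r\in\mathbb Z/a\mathbb Z$, let $f_\mu(r)$ be the least integer in the class $r$ that is not in $B(\mu)$. This identifies the $a$-cores with the complete residue systems modulo $a$ that have sum $\binom a2$ (see [Fa, §4.1]). Write $\mu'$ for the conjugate partition, and put $\operatorname{osc}f=\max f-\min f$.

**Lemma 7.** Let $1\le a\le H$, and let $A$ be a set of positive integers with greatest common divisor $1$. Consider the $a$-cores $\mu$ with $b+\operatorname{hk}_b(B(\mu))\le H$ for all $b\in A$. Each satisfies $\mu_1+\mu_1'\le2aH$, and there are at most $e^{8H}$ of them.

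*Proof.* Put $G=\mathbb Z/a\mathbb Z$ and $f=f_\mu$. For $b\in A$ define the integers $z_b(r)=(f(r)-f(r+b)+b)/a$. They have sum $b$, and
$$\sum_rz_b(r)_+=|B(\mu)\setminus(B(\mu)-b)|\le H.$$
Consequently
$$\sum_r|z_b(r)|\le2H,\qquad\sum_r\bigl(f(r)-f(r+b)\bigr)_+\le aH.\tag{13}$$
Choose subgroups $0=G_0\subsetneq\dots\subsetneq G_m=G$ with $G_{k+1}=G_k+\langle b_k\rangle$ and $b_k\in A$. Then $|G_k|\ge2^k$.

Let $f_k$ be the average of $f$ over the cosets of $G_k$. By (13) and convexity,
$$\sum_{r\in G/G_k}\bigl(f_k(r)-f_k(r+b_k)\bigr)_+\le aH2^{-k}.$$
The cycles of translation by $b_k$ on $G/G_k$ correspond to the cosets of $G_{k+1}$. On each cycle, the oscillation of $f_k$ is at most the sum of its decreases. So the oscillations of $f_k$ on these cosets sum to at most $aH2^{-k}$.

Comparing the maximum and the minimum of $f_k$ with the averages on their cosets gives
$$\operatorname{osc}f_k\le\operatorname{osc}f_{k+1}+aH2^{-k}.$$
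(If both extremes lie in one coset, this is immediate.) Since $f_m$ is constant, $\operatorname{osc}f\le2aH$. Now $\max f=\mu_1-1+a$ and $\min f=-\mu'_1$, which proves the first claim.

For the count, record $z_{b_k}$ on a fixed set of coset representatives of $G_k$, for each $k<m$. By induction on $k$, these records determine all differences of $f$ within cosets of $G_k$. As $\sum f=\binom a2$, they determine $f$.

The $k$th record is an integer vector with at most $H2^{-k}$ entries and $\ell^1$-norm at most $2H$. For $\theta>0$ we have $\sum_{z\in\mathbb Z}e^{-\theta|z|}\le1+2/\theta$. So the number of possible records is at most $e^{2H\theta}(1+2/\theta)^{H2^{-k}}$. Take $\theta=2^{-k}$. The logarithm of the number of partitions is then at most
$$H\sum_{k\ge0}2^{-k}(2+\log3+k\log2)=H(4+2\log6)<8H.\qquad∎$$

**Upper bounds.** By Theorem A, $g=1$ and $\alpha_\pm=0$. For each $i$, let $A_i$ consist of the differences $d'-d$ with $d<d'$ in $D_{ij}\cap[-M,M]$ for some $j$. Then $\gcd A_i=1$. For such a difference $b$, Lemma 1 gives
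$$b+\operatorname{hk}_b(B_i)\le d'_++(-d)_+\le2M.$$
Call $i$ *good* if there is an $a\in[1,2M]$ such that $\lambda^{(i)}$ is an $a$-core for all $\lambda\in\mathcal C_{\mathcal T}$. By Lemma 7 with $H=2M$, a good component fits in a square of side $8M^2$ and takes at most $e^{16M}$ values.

Suppose some datum $(s\,|\,c)$ has $s>0$. Then every index is good. Reduce $c$ modulo $s$ so that $c_1\le c_i<c_1+s$ for all $i$. The sets $X_i=B_i+c_i$ form a chain between $X_1$ and $X_1+s$. Given $X_1$, this chain is determined by the step at which each of the $s$ new elements enters. So $|\mathcal C_{\mathcal T}|\le e^{16M}l^M$.

Suppose instead that all moduli are zero. Fix a datum $c$ and an index $j$ with $c_j=\max c$.

* If $j$ is not top, some $D_{ji}$ contains a positive element as well as $c_i-c_j\le0$.
* If $j$ is top, then $\alpha_+=0$ shows that some $D_{ji}$ contains both $0$ and a negative element.

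In either case Lemma 1 shows that $j$ is good. Likewise, an index $j'$ with $c_{j'}=\min c$ is good.

For every $i$ we have $X_{j'}\subseteq X_i\subseteq X_j$. Comparing greatest elements and least missing elements shows that the first row and the first column of $\lambda^{(i)}$ have length at most $8M^2+M\le9M^2$. Since $|X_j\setminus X_{j'}|\le M$, there are at most $l^M$ chains with given ends. Hence $|\mathcal C_{\mathcal T}|\le e^{32M}l^M$.

**Sharpness.** Take $\mathcal T=\{(M-1\,|\,c),(M\,|\,c)\}$. For $c=0$, its simultaneous cores are the tuples $(\mu,\dots,\mu)$ with $\mu$ an $(M-1,M)$-core. For coprime $s,t$, the largest $(s,t)$-core has size $(s^2-1)(t^2-1)/24$ by [OS]. This gives the stated size.

For $0=c_1\le\dots\le c_l=M-1$, Theorem C(3), proved independently below, gives
$$|\mathcal C_{\mathcal T}|=\frac{(M-1)!}{\prod_{i<l}(c_{i+1}-c_i)!}.$$
As $c$ varies, these multinomial coefficients sum to $(l-1)^{M-1}$. For $2\le l\le M$ there are $\binom{M+l-3}{l-2}\le4^M$ of them. So one of them is at least
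$$(l-1)^{M-1}4^{-M}\ge\bigl((l-1)/8\bigr)^M\ge(l/16)^M.\qquad∎$$

## 6. Proof of Theorem C

We combine Fayers' parametrisation [Fa, §4.1] with a second-moment computation in the spirit of Johnson [J] and Wang [W]. Formula (2), with $s$ runners, shows that an $s$-core partition $\mu$ has size
$$|\mu|=\frac1{2s}\sum_r\Bigl(f_\mu(r)-\frac{s-1}2\Bigr)^2-\frac{s^2-1}{24}
=\frac1{4s^2}\sum_{r,r'}\bigl(f_\mu(r)-f_\mu(r')\bigr)^2-\frac{s^2-1}{24}.\tag{14}$$

**Proposition 8.** Let $s\ge1$, let $t\ge0$ be a multiple of $s$, and let $0\le a\le s$ and $b\ge0$ satisfy $\gcd(s,a-b)=1$. If $t>0$, assume $b\le t$. Let $V$ be the set of $v\in\mathbb Z_{\ge0}^s$ with sum $b$, with all entries at most $t/s$ if $t>0$. Let $\sigma^2$ be the variance of one coordinate of a uniformly random element of $V$.

Then $\mathcal C_{(s|0,a)}\cap\mathcal C_{(t|0,b)}$ has $\frac1s\binom sa|V|$ elements, and each of the two components has average size
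$$\frac{s+1}{24}\bigl(a(s-a)+s^2\sigma^2-s+1\bigr).$$

*Proof.* The case $s=1$ is trivial, so let $s\ge2$. A pair $(\lambda,\mu)$ lies in the intersection exactly when
$$B(\lambda)\subseteq B(\mu)+a\subseteq B(\lambda)+s,\qquad B(\lambda)\subseteq B(\mu)+b\subseteq B(\lambda)+t,$$
with the last inclusion omitted if $t=0$. In particular, both partitions are $s$-cores.

Choose $r\in\mathbb Z/s\mathbb Z$. For $j\in\mathbb Z/s\mathbb Z$ put
$$y_j=f_\mu\bigl(r+j(b-a)\bigr),\qquad x_j=f_\lambda\bigl(r+j(b-a)+a\bigr).$$
Define integers $u_j,v_j$ by
$$y_j-x_j=su_j-a,\qquad y_j-x_{j+1}=sv_j-b.\tag{15}$$
The inclusions say precisely that $v\in V$ and that $u$ belongs to the set $U$ of $0$–$1$ vectors with sum $a$.

Conversely, take $(u,v)\in U\times V$. The right sides of each family of equations in (15) sum to zero. So the equations are consistent and determine $(x,y)$ up to a common additive constant. Since $x_{j+1}-x_j\equiv b-a\pmod s$, the $x_j$ in an integer solution form a complete residue system, and so do the $y_j$. Exactly one integer solution has $\sum x_j=\binom s2$, and it also has $\sum y_j=\binom s2$. This solution determines $\lambda$, $\mu$ and $r\equiv y_0$. Thus $(\lambda,\mu,r)\mapsto(u,v)$ is a bijection onto $U\times V$, which gives the count.

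Now take $u$ and $v$ independent and uniform. The increments
$$\zeta_j=x_{j+1}-x_j=(su_j-a)-(sv_j-b)$$
are exchangeable and sum to zero. Each has mean zero and variance $\nu=a(s-a)+s^2\sigma^2$. Hence $\mathbb E\,\zeta_j\zeta_{j'}=-\nu/(s-1)$ for $j\ne j'$, and
$$\mathbb E(x_{j+k}-x_j)^2=\frac{\nu\,k(s-k)}{s-1}\qquad(0\le k<s).$$
Using (14) and $\sum_kk(s-k)=s(s^2-1)/6$, we get
$$\mathbb E|\lambda|=\frac{\nu(s+1)}{24}-\frac{s^2-1}{24}.$$
The increments $y_{j+1}-y_j=(su_{j+1}-a)-(sv_j-b)$ have the same joint distribution as the $\zeta_j$. So $\mathbb E|\mu|=\mathbb E|\lambda|$. ∎

**Part 1.** For $t=s$ the entries of $v$ are $0$ or $1$, so $s^2\sigma^2=b(s-b)$. Apply Proposition 8.

**Part 2.** For $t=0$ we have $|V|=\binom{b+s-1}{s-1}$. Extracting the coefficient of $q^b$ in $q^2(1-q)^{-s-2}$ gives $\sum_{v\in V}\binom{v_0}2=\binom{b+s-1}{s+1}$. Hence
$$\mathbb Ev_0=\frac bs,\qquad \mathbb E\binom{v_0}2=\frac{b(b-1)}{s(s+1)},\qquad s^2\sigma^2=\frac{(s-1)b(b+s)}{s+1}.$$
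Apply Proposition 8 and the identity $b(b+s)-s-1=(b-1)(b+s+1)$.

**Part 3.** With $X_i=B_i+c_i$, the conditions are
$$X_1\subseteq\dots\subseteq X_l\subseteq(X_1+s)\cap(X_1+t).$$
The conditions on the two ends can be rewritten as
$$B_l\subseteq B_1+(s-a)\subseteq B_l+s,\qquad B_l\subseteq B_1+(t-a).$$
They say that $(\lambda^{(l)},\lambda^{(1)})\in\mathcal C_{(s|0,s-a)}\cap\mathcal C_{(0|0,t-a)}$. Since $\gcd(s,t-s)=1$, Proposition 8 shows that there are $\frac1s\binom sa\binom{s+t-a-1}{s-1}$ choices for the ends.

For each choice, the chains correspond to the ordered set partitions of the $a$-element set $X_l\setminus X_1$ into blocks of sizes $c_{i+1}-c_i$. Multiplying by $a!/\prod_{i<l}(c_{i+1}-c_i)!$ gives the stated count.

In particular, the pair of ends of a uniformly random chain is uniformly distributed. By Proposition 8 and part 2, each end has average size
$$\begin{aligned}
\bar m&=\frac{(s+1)a(s-a)+(s-1)(t-a-1)(t-a+s+1)}{24}\\
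&=\frac{(s-1)(t-1)(s+t-2a+1)-2a(a-1)}{24}.
\end{aligned}$$
If $a=0$, all components are equal and we are done. Otherwise, given the ends, each element of $X_l\setminus X_1$ lies in $X_i$ with probability $c_i/a$. By (1),
$$\mathbb E\,\Sigma(X_i)=\Bigl(1-\frac{c_i}a\Bigr)\bar m+\frac{c_i}a\left(\bar m+\binom a2\right)=\bar m+\frac{c_i(a-1)}2.$$
Subtracting $\binom{c_i}2$ gives $\mathbb E|\lambda^{(i)}|=\bar m+c_i(a-c_i)/2$. ∎
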